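\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\EuScript{A}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cT}{\EuScript{T}}
\newcommand{\cU}{\EuScript{U}}
\newcommand{\cV}{\EuScript{V}}
\newcommand{\cW}{\EuScript{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tens}{\otimes}
\newcommand{\bd}[1]{\partial\Delta^{#1}}
\newcommand{\del}[1]{\Delta^{#1}}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
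\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title{\v{C}ech weak equivalences of simplicial presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weak equivalences of the \Cech\ model structure, on
any Grothendieck site, by relative-homotopy-liftings over
\emph{well-founded covers}. These covers give a one-step formula for
the sheafification of a presheaf of spaces, without any
hypercompleteness hypothesis. On a topological space they can be
replaced by diagrams of open sets containing no infinite ladder. We
also prove that no criterion by finite, local lifting problems exists:
on a suitable countable site, the presheaves \Cech\ equivalent to a
point form a $\mathbf{\Sigma}^1_2$-complete set.
\end{abstract}

\maketitle

\section{Introduction}

Simplicial presheaves on a site carry two local homotopy theories. In
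Jardine's theory \cite{J} one inverts the \emph{local weak
equivalences}, which are detected by sheaves of homotopy groups. In the
\Cech\ theory one inverts only what is forced by descent along covers;
this theory presents the $\infty$-topos of sheaves of \cite{L}. Dugger
and Isaksen \cite[Th.~6.15]{DI} described the first class concretely: a
map between locally fibrant presheaves is a local weak equivalence
exactly when every lifting problem against $\bd{n}\tens X\ra\del{n}\tens
X$ can be solved, up to relative homotopy, on each member of some cover
of $X$. The second class is defined by a Bousfield localization. It can
be strictly smaller, so sheaves of homotopy groups do not detect it. In
the companion paper \cite[App.~A]{DHI}, Dugger, Hollander and Isaksen
raise the problem of characterizing it explicitly. Here we solve that
problem, and we determine how simple a solution can be.

The idea is to ask for local liftings that are compatible with each
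other, and to allow repeated refinement provided that it terminates.
Choose a covering sieve of $X$. For each simplex in its nerve, either
stop or choose a covering sieve of the source of that simplex. Continue
in this way, compatibly with faces. We call the result a
\emph{well-founded cover} $\Sigma$ if every branch of the process stops
(Definition~\ref{de:wf}). The places where it stops are the cells of a
simplicial presheaf $Q_\Sigma$ over $X$. The well-founded covers of $X$
form a small directed poset under refinement.

\begin{thm}
\label{th:intromain}
Let $\cC$ be any small Grothendieck site, and let $F$ and $G$ be
objectwise-fibrant simplicial presheaves.
\begin{enumerate}[(a)]
\item The \Cech\ sheafification of $F$ is given by
$X\mapsto\colim_\Sigma\Map(Q_\Sigma,F)$, where $\Sigma$ ranges over the
well-founded covers of $X$.
\item A map $F\ra G$ is a \Cech\ weak equivalence if and only if, for
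every $X$, every well-founded cover $\Sigma$ of $X$ and every $n\geq0$,
each square
\[
\xymatrix{\bd{n}\tens Q_\Sigma\ar[r]\ar[d] & F\ar[d]\\
          \del{n}\tens Q_\Sigma\ar[r] & G}
\]
has a relative-homotopy-lifting after restriction to some refinement of
$\Sigma$.
\end{enumerate}
\end{thm}
(A \emph{relative-homotopy-lifting} is a diagonal map for which the
upper triangle commutes and the lower one commutes up to a simplicial
homotopy relative to the upper left corner \cite[\S3]{DI}.)

On a topological space there is a more intrinsic statement. The example
separating the two theories in \cite[App.~A]{DHI}, due to Simpson, is an
infinite sequence of pairs of open sets in which each pair covers the
intersection of the previous one. Patterns of this kind, which we call
\emph{ladders}, turn out to be the only source of the difference.
Recall that an \emph{atlas} is a poset-indexed diagram of open sets in
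which every finite intersection is covered by later members. Descent
for all atlases is equivalent to hyperdescent \cite{M}.

\begin{thm}
\label{th:introladder}
On any topological space $X$, \Cech\ descent implies descent for every
ladder-free atlas. There is a directed system of ladder-free atlases
$P$ of $X$ such that, for every objectwise-fibrant $F$, the global
sections of the \Cech\ sheafification of $F$ are
$\colim_P\holim_{p\in P}F(U_p)$.
\end{thm}

The criterion of \cite{DI} involves only finite lifting problems, while
ours asks for infinite, coherent, well-founded data. The next theorem
shows that this cannot be avoided. Call $F$ \dfn{\Cech-trivial} if
$F\ra *$ is a \Cech\ weak equivalence.

\begin{thm}
\label{th:introsharp}
\begin{enumerate}[(a)]
\item There is a countable site on which the countable \Cech-trivial
presheaves form a $\mathbf{\Sigma}^1_2$-complete set.
\item There are two sites with simplicial presheaves that are
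back-and-forth equivalent as structures, although only one of the two
presheaves is \Cech-trivial.
\item No ordinal bounds the heights of the covers needed in
Theorem~\ref{th:intromain} on all sites.
\end{enumerate}
\end{thm}

On the site in (a) the criterion of \cite{DI} is a $\mathbf{\Pi}^1_1$
condition, as is any condition built from finite lifting problems by
countable quantifiers and transfinite induction. So no such condition
describes the \Cech\ weak equivalences. The upper bound in (a) comes from
Theorem~\ref{th:intromain}, whose logical form is therefore the right
one.

Let us compare with earlier work. \Cech\ descent implies descent for
bounded hypercovers \cite[App.~A]{DHI}. Verdier's hypercovering theorem
\cite{DHI} is the analogue of Theorem~\ref{th:intromain}(a) for
Jardine's theory. For the \Cech\ theory, Lurie computes sheafification by
a transfinite plus construction \cite[\S6.2.2]{L}, which Anel and Leena
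Subramaniam \cite{AS} relate to the work of Kelly \cite{K}, and he gives
a direct description on paracompact spaces \cite[\S7.1]{L}. We prove
Theorem~\ref{th:intromain} by unfolding a strict variant of that
iteration. The use of well-founded trees to present iterated covers goes
back to Brouwer's bars. Ladders with finite rungs also appear in
Plotkin's work on domains \cite{P}. The example behind
Theorem~\ref{th:introsharp}(b) is built from the Tychonoff plank, and
the work of Debs and Saint Raymond \cite{DS} on zero-dimensional sets
suggested looking at the class $\mathbf{\Sigma}^1_2$.

\subsection{Organization of the paper}\mbox{}

Section~\ref{se:back} collects background. Section~\ref{se:wf} defines
well-founded covers and relates them to the plus construction, and
Section~\ref{se:main} proves Theorem~\ref{th:intromain}.
Section~\ref{se:top} proves Theorem~\ref{th:introladder} by a separate
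argument. Section~\ref{se:ext} shows that certain global extension
problems can be encoded as questions of \Cech-triviality.
Section~\ref{se:app} contains the applications: a criterion for the two
theories to agree, and the three parts of Theorem~\ref{th:introsharp}.

The reader should know the basics of simplicial presheaves, homotopy
limits and Bousfield localization, for which \cite{DHI} is a convenient
source. We use \cite{Ke} for descriptive set theory.

\section{Background on \v{C}ech localization}
\label{se:back}

Fix a small site $\cC$, and an uncountable regular cardinal $\kappa$
larger than the number of its morphisms. We say \dfn{Kan} for
objectwise-fibrant. A Kan presheaf $F$ \dfn{has descent} if
$F(X)\ra\holim_{R^{op}}F$ is a weak equivalence for every covering sieve
$R$ of every object $X$. It suffices to check this on a generating
family of sieves that is stable under pullback.

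The \dfn{\Cech\ model structure} is the left Bousfield localization of
the injective objectwise model structure at the inclusions $R\ra X$ of
covering sieves. Localizing at \Cech\ complexes gives the same result
\cite[App.~A]{DHI}. Its weak equivalences are local weak equivalences,
and are closed under filtered colimits. Between presheaves with descent
they are just the objectwise weak equivalences. A local weak equivalence
between objectwise $n$-truncated presheaves is a \Cech\ weak equivalence,
because truncated objects are hypercomplete \cite[Lem.~6.5.2.9]{L}.

Call a monomorphism $A\subseteq B$ \dfn{dense} if every simplex of
$B(X)$ restricts into $A$ over some covering sieve of $X$.

\begin{lemma}
\label{le:cells}
For every Kan presheaf $F$ there is a continuous chain of Kan presheaves
$(F^\beta)_{\beta\leq\lambda}$ with $F^0=\Ex^\infty F$, such that each
$F^\beta\ra F^{\beta+1}$ is an objectwise weak equivalence or a dense
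monomorphism, $F^\lambda$ has descent, and $F\ra F^\lambda$ is a \Cech\
weak equivalence.
\end{lemma}

\begin{proof}
Run the small object argument on $F$, one cell at a time, using
generating injective acyclic cofibrations and the maps
$(\bd{n}\tens X)\cup(\del{n}\tens R)\ra\del{n}\tens X$. Pushouts of the
latter are dense monomorphisms. Now apply $\Ex^\infty$. It preserves
filtered colimits, and it preserves dense monomorphisms because a
simplex of $\Ex^\infty B(X)$ is a map from a finite complex to $B(X)$.
\end{proof}

Next we recall a construction from \cite{K}. Let $T$ be an endofunctor of
a cocomplete category. A \dfn{coalgebra} is a map $c\colon M\ra TM$, and
it is a \dfn{fixed point} if $c$ is invertible. Colimits of coalgebras
are computed on underlying objects. The \dfn{chain} of $(M,c)$ is the
continuous sequence of coalgebras with $(M_0,c_0)=(M,c)$ and
$(M_{\alpha+1},c_{\alpha+1})=(TM_\alpha,Tc_\alpha)$, the map
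$M_\alpha\ra M_{\alpha+1}$ being $c_\alpha$.

\begin{lemma}
\label{le:kelly}
The map $M_{\alpha+1}\ra M_{\beta+1}$ is $T(M_\alpha\ra M_\beta)$. If $T$
preserves $\kappa$-filtered colimits, then $M\ra M_\kappa$ is the
reflection of $M$ into the fixed points.
\end{lemma}

\begin{proof}
The first claim follows by induction on $\beta$, and it shows that
$c_\kappa$ is invertible. A coalgebra map $f\colon M\ra N$ into a fixed
point has a unique extension to a coalgebra map on $M_1$, namely
$c_N^{-1}\circ Tf$. Now iterate.
\end{proof}

\subsection{The plus construction}

A \dfn{string} over $X$ is a diagram $\rho=(c_0\ra\cdots\ra c_m\ra X)$ in
$\cC$, with $m\geq0$. Put $s(\rho)=c_0$ and $\del{\rho}=\del{m}$. The
string \emph{lies in} a sieve $R$ if $c_m\ra X$ does. A face $\rho'$ is
obtained by deleting some but not all of the $c_i$; it comes with maps
$\del{\rho'}\ra\del{\rho}$ and $s(\rho)\ra s(\rho')$.

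Let $\Desc(R,F)$ be the simplicial set whose $q$-simplices are the
families of maps $\del{q}\times\del{\rho}\ra F(s\rho)$, indexed by the
strings in $R$ and compatible with faces. For Kan $F$ this is the fat
totalization model of $\holim_{R^{op}}F$. Define
\[
F^+(X)=\colim_R\Desc(R,F),
\]
the colimit being over covering sieves of $X$. Constant families give a
natural map $\eta\colon F\ra F^+$. The functor $(-)^+$ preserves
monomorphisms, $\kappa$-filtered colimits, Kan presheaves, and objectwise
weak equivalences between Kan presheaves. If $F$ has descent then $\eta$
is an objectwise weak equivalence.

We write $(F_\alpha)$ for the chain of the coalgebra $(F,\eta)$, and put
$\Phi F=F_\kappa$. Note that $F_1\ra F_2$ is $\eta^+$, whereas the usual
iteration uses $\eta_{F^+}$.

\section{Generalities about well-founded covers}
\label{se:wf}

A \dfn{flag} over $X$ is a sequence $\sigma=(\rho_1,\dots,\rho_n)$, with
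$n\geq0$, in which $\rho_1$ is a string over $X$ and $\rho_{i+1}$ is a
string over $s(\rho_i)$. Put $\del{\sigma}=\prod_i\del{\rho_i}$ and
$s(\sigma)=s(\rho_n)$; the empty flag has $s(\emptyset)=X$. Thus a flag
is a single chain of arrows cut into $n$ nonempty blocks. A \emph{face}
$\sigma'$ of $\sigma$ is obtained by deleting objects and composing
arrows, leaving each block nonempty. It comes with maps
$\del{\sigma'}\ra\del{\sigma}$ and $s(\sigma)\ra s(\sigma')$. If $\pi$ is
a flag over $s(\sigma)$, we write $\sigma\pi$ for the concatenation.

\begin{defn}
\label{de:wf}
A \dfn{well-founded cover} $\Sigma$ of $X$ is a pair of sets
$\cT\subseteq\cA$ of flags over $X$, both closed under faces, such that:
\begin{enumerate}[(1)]
\item $\cA$ contains the empty flag and is closed under initial segments;
\item for each $\sigma\in\cA$ there is a covering sieve $R_\sigma$ of
$s(\sigma)$ such that, for a string $\rho$, we have $\sigma\rho\in\cA$ if
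and only if $\rho$ lies in $R_\sigma$;
\item if $\sigma\in\cT$, then every flag $\sigma\pi$ is in $\cT$;
\item there is no infinite sequence $\rho_1,\rho_2,\dots$ all of whose
initial segments lie in $\cA\setminus\cT$.
\end{enumerate}
We say that $\Sigma'$ \dfn{refines} $\Sigma$ if $\cA'\subseteq\cA$ and
$\cT'\subseteq\cT$.
\end{defn}

The flags in $\cT$ are called \emph{terminal}. In the \emph{trivial}
cover all flags are terminal. The intersection of two well-founded covers
is another one, so they form a directed poset. The pullback of $\Sigma$
along $Y\ra X$ consists of the flags whose composites with this map
belong to $\Sigma$. For $\sigma\in\cA$, the flags $\pi$ with $\sigma\pi$
in $\cA$ (respectively $\cT$) form a well-founded cover $\Sigma/\sigma$
of $s(\sigma)$.

Let $F(\Sigma)$ be the simplicial set whose $q$-simplices are the
families
\[
x_\sigma\colon\del{q}\times\del{\sigma}\ra F(s\sigma)
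\qquad(\sigma\in\cT)
\]
that are compatible with faces, and for which $x_{\sigma\pi}$ is induced
from $x_\sigma$ by the projection $\del{\sigma\pi}\ra\del{\sigma}$ and
the map $s(\sigma\pi)\ra s(\sigma)$. Making the same identifications in
$\coprod_{\sigma\in\cT}\del{\sigma}\tens s(\sigma)$ yields a simplicial
presheaf $Q_\Sigma$ over $X$, with $F(\Sigma)=\Map(Q_\Sigma,F)$. These
constructions are functorial for refinement and pullback. The trivial
cover gives $Q_\Sigma=X$.

The definitions have the following recursive form.

\begin{lemma}
\label{le:glue}
Giving a nontrivial well-founded cover $\Sigma$ amounts to giving a
covering sieve $R$ and, for each string $\rho$ in $R$, a well-founded
cover $\Sigma/\rho$ of $s(\rho)$ that refines the pullback of
$\Sigma/\rho'$ for every face $\rho'$. A $q$-simplex of $F(\Sigma)$ is
then a family of maps $\del{q}\times\del{\rho}\ra F(\Sigma/\rho)$
compatible with faces.
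\end{lemma}

\begin{proof}
Sort the nonempty flags by their first block. A face of $\rho\pi$
consists of a face $\rho'$ of $\rho$, followed by a face of $\pi$ composed
with $s(\rho)\ra s(\rho')$.
\end{proof}

We say that $\Sigma$ has \dfn{height} $\leq0$ if it is trivial, height
$\leq\alpha+1$ if each $\Sigma/\rho$ has height $\leq\alpha$, and height
$\leq\lambda$, for a limit $\lambda$, if it has height $\leq\alpha$ for
some $\alpha<\lambda$. These classes increase with $\alpha$, and each is
closed under intersection and pullback. By (4) and the regularity of
$\kappa$, every well-founded cover has height $\leq\alpha$ for some
$\alpha<\kappa$.

\begin{prop}
Each map $Q_\Sigma\ra X$ is a \Cech\ weak equivalence.
\end{prop}

\begin{proof}
Let $F$ have descent. We show by induction on the height that $F(\Sigma)$
is a Kan complex and $F(X)\ra F(\Sigma)$ is a weak equivalence. For
nontrivial $\Sigma$, Lemma~\ref{le:glue} presents $F(\Sigma)$ as the fat
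totalization of the $F(\Sigma/\rho)$. By induction this is weakly
equivalent to $\Desc(R,F)$, and hence to $F(X)$.
\end{proof}

\begin{prop}
\label{pr:unfold}
There are natural isomorphisms $F_\alpha(X)\cong\colim F(\Sigma)$, where
the colimit is over the well-founded covers of $X$ of height
$\leq\alpha$. In particular, $\Phi F(X)\cong\colim_\Sigma F(\Sigma)$.
\end{prop}

\begin{proof}
Write $\Gamma_\alpha(X)$ for the colimit. Then $\Gamma_\alpha$ is a
presheaf, $\Gamma_0=F$, and $\Gamma_\lambda=\colim_{\alpha<\lambda}
\Gamma_\alpha$ at limits. Lemma~\ref{le:glue} gives maps
$\theta\colon\Gamma_{\alpha+1}\ra\Gamma_\alpha^+$, natural in $\alpha$;
on the trivial cover we use constant families. The composite
$\Gamma_0\ra\Gamma_1\ra\Gamma_0^+$ is $\eta$. By Lemma~\ref{le:kelly} it
is enough to show that each $\theta$ is bijective on simplices.

A simplex of $\Gamma_\alpha^+(X)$ is represented by a covering sieve $R$
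and a compatible family $y_\rho\colon\del{q}\times\del{\rho}\ra
\Gamma_\alpha(s\rho)$. By induction on the length of $\rho$, choose a
cover $\Sigma_\rho$ of height $\leq\alpha$ and a lift of $y_\rho$ to
$F(\Sigma_\rho)$, such that $\Sigma_\rho$ refines the pullbacks of the
covers chosen for the faces of $\rho$, and the lift agrees with the lifts
chosen for those faces. This is possible because there are finitely many
faces, the domain is a finite complex, and the colimit is directed.
Lemma~\ref{le:glue} assembles these choices into a preimage.

Suppose two simplices of $F(\Sigma)$ have the same image. Then there is a
covering sieve $R\subseteq R_\emptyset$ such that, for each $\rho$ in
$R$, their components at $\rho$ agree over some refinement of
$\Sigma/\rho$ of height $\leq\alpha$. Make these refinements compatible
with faces, by the same induction, and assemble them. The two simplices
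agree over the resulting refinement of $\Sigma$.
\end{proof}

\section{\v{C}ech weak equivalences of simplicial presheaves}
\label{se:main}

It remains to identify $\Phi$ with sheafification. A fixed point of
$(-)^+$ need not have descent, since its structure map need not be
$\eta$. So we argue instead that $\Phi$ inverts each step in
Lemma~\ref{le:cells}. Throughout this section all presheaves are Kan, and
`equivalence' means objectwise weak equivalence.

\begin{lemma}
\label{le:phi}
\begin{enumerate}[(a)]
\item $\Phi$ preserves Kan presheaves and equivalences.
\item If $c\colon M\ra M^+$ is an equivalence, then so is $M\ra M_\kappa$.
\item If $i\colon A\subseteq B$ is dense, then $\Phi i$ is an isomorphism.
\item Let $F=\colim_{\beta<\lambda}F^\beta$ be the colimit of a chain. If
each $\Phi F^0\ra\Phi F^\beta$ is an equivalence, then so is
$\Phi F^0\ra\Phi F$.
\end{enumerate}
\end{lemma}

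\begin{proof}
Part (a) holds at every stage of the chain, by induction. For (b), show by
induction that all transition maps are equivalences. The only point to
note is that, at a limit $\beta$, the composite
$M_1\ra M_\beta\ra M_\beta^+$ equals $(M_0\ra M_\beta)^+$.

For (c), density says that $\eta_B$ factors through the subobject
$A^+\subseteq B^+$, by a map $g\colon B\ra A^+$. We have
$\eta_A^+g=g^+\eta_B$, since both sides become $\eta_B^+\eta_B$ after
composition with the monomorphism $i^{++}$. Hence
\[
(A,\eta_A)\stackrel{i}{\longrightarrow}(B,\eta_B)
\stackrel{g}{\longrightarrow}(A^+,\eta_A^+)
\stackrel{i^+}{\longrightarrow}(B^+,\eta_B^+)
\]
is a sequence of coalgebra maps. The composites $gi=\eta_A$ and
$i^+g=\eta_B$ are inverted by the reflection of Lemma~\ref{le:kelly}. So
$i$ is inverted too.

For (d), let $G$ be the colimit of the coalgebras $\Phi F^\beta$. The
coalgebra map $\Phi F^0\ra G$ is an equivalence, and $\Phi F^0$ is a fixed
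point. Therefore $G\ra G^+$ is an equivalence, and by (b) so is
$G\ra G_\kappa$. On the other hand, $(F,\eta)\ra G$ is a colimit of maps
inverted by the reflection, so $\Phi F\cong G_\kappa$. Thus
$\Phi F^0\ra G\ra G_\kappa\cong\Phi F$ is an equivalence.
\end{proof}

The following result, with Proposition~\ref{pr:unfold}, proves
Theorem~\ref{th:intromain}.

\begin{thm}
\label{th:main}
\begin{enumerate}[(a)]
\item $\Phi F$ has descent, and $F\ra\Phi F$ is a \Cech\ weak equivalence.
\item A map $F\ra G$ is a \Cech\ weak equivalence if and only if it
satisfies the lifting condition of Theorem~\ref{th:intromain}(b).
\end{enumerate}
\end{thm}

\begin{proof}
Take the chain of Lemma~\ref{le:cells}, and consider the square
\[
\xymatrix{F\ar[r]\ar[d] & F^\lambda\ar[d]\\
          \Phi F\ar[r] & \Phi F^\lambda.}
\]
The bottom map is an equivalence by transfinite induction, using parts
(a), (c) and (d) of Lemma~\ref{le:phi}. The right map is an equivalence
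by part (b), because $F^\lambda$ has descent. The top map is a \Cech\ weak
equivalence. This proves (a).

It follows that $F\ra G$ is a \Cech\ weak equivalence if and only if each
map of Kan complexes $\Phi F(X)\ra\Phi G(X)$ is a weak equivalence. By
\cite[Prop.~4.1]{DI}, a map of Kan complexes is a weak equivalence exactly
when it has relative-homotopy-liftings against all $\bd{n}\ra\del{n}$.
Squares, liftings and homotopies involve only finite complexes. So each of
them is defined at some stage of the directed colimit in
Proposition~\ref{pr:unfold}, and we obtain (b).
\end{proof}

\section{Atlases on a topological space}
\label{se:top}

In this section $\cC$ is the site of open subsets of a space $X$.

\begin{defn}
An \dfn{atlas} of $X$ is a poset $P$, in which each element has finitely
many predecessors, together with an order-reversing family of open sets
$(U_p)_{p\in P}$, such that for each finite $J\subseteq P$ the set
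$U_J=\bigcap_{p\in J}U_p$ is the union of the $U_q$ with $q$ an upper
bound of $J$. (Here $U_\emptyset=X$.) A \dfn{ladder} in $P$ is an infinite
sequence of finite subsets $J_0,J_1,\dots$, each with at least two
elements, such that $J_{n+1}$ consists of minimal upper bounds of $J_n$.
\end{defn}

We will use a standard decomposition. If a poset $P$ is a union of
upward-closed subsets $P_i$, and $H$ is a diagram of Kan complexes on $P$,
then
\[
\holim_P H\simeq\holim_J\ \holim_{\bigcap_{i\in J}P_i}H,
\tag{$*$}
\]
where $J$ ranges over nonempty finite sets of indices. This holds because
the sets $J$ whose intersection contains a given element form a
contractible poset. In the same way, a presheaf with descent satisfies
$F(\bigcup V_i)\simeq\holim_J F(\bigcap_{i\in J}V_i)$.

\begin{prop}
\label{pr:ladder}
If $F$ has descent and $P$ is a ladder-free atlas, then
$F(X)\ra\holim_{p\in P}F(U_p)$ is a weak equivalence.
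\end{prop}

\begin{proof}
Call a finite set $J$ \emph{good} if $F(U_J)\ra\holim_{q\geq J}F(U_q)$ is a
weak equivalence. Singletons are good. Every upper bound of $J$ lies above
a minimal one, so the minimal upper bounds give an open cover of $U_J$. By
$(*)$ and descent, $J$ is good as soon as every nonempty finite set of
minimal upper bounds of $J$ is good. If $\emptyset$ were not good, we could
therefore choose the rungs of a ladder one after another.
\end{proof}

We now construct enough ladder-free atlases. If $\cU$ is a set of open
subsets of $X$, a \dfn{choice from $\cU$} is a pair $(\cU,W)$ with
$W\in\cU$. Let $\bS$ be the poset of finite sets of choices, from all
possible $\cU$. For $S\in\bS$, let $U_S$ be the intersection of the chosen
open sets.

A \dfn{rule} is a pair $(T,\cU)$ with $T\in\bS$ and
$U_T\subseteq\bigcup\cU$; we call $T$ its \emph{trigger}. A set $S$
\emph{violates} the rule if it contains $T$ but contains no choice from
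$\cU$. A set of choices is \dfn{thin} if it contains only finitely many
choices from each $\cU$. A set of rules $\Lambda$ is \dfn{admissible} if
every thin set contains the triggers of only finitely many of its rules.
Finite sets of rules are admissible, and admissible sets are closed under
finite unions. Let $P_\Lambda\subseteq\bS$ consist of the sets violating no
rule of $\Lambda$, and let $P_\Lambda(S)$ consist of those that contain $S$.

\begin{lemma}
\label{le:atlas}
If $\Lambda$ is admissible, then $P_\Lambda$ is a ladder-free atlas.
\end{lemma}

\begin{proof}
Let $S\in\bS$ and $x\in U_S$. As long as some rule $(T,\cU)$ is violated,
enlarge $S$ by a choice from $\cU$ that contains $x$. This process stops,
since otherwise it would produce a thin set containing the triggers of
infinitely many rules. Hence $P_\Lambda$ is an atlas.

Suppose $(J_n)$ is a ladder, and put $T_n=\bigcup J_n$. These sets
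increase. We have $T_n\notin P_\Lambda$, since otherwise $T_n$ would be the
only minimal upper bound of $J_n$. So $T_n$ violates a rule whose family
$\cU_n$ is chosen from in $T_{n+1}$, and the $\cU_n$ are distinct. A minimal
upper bound of $J_n$ contains no new choice from a family already chosen
from in $T_n$, because such a choice could be deleted. Thus $\bigcup T_n$ is
thin, which contradicts admissibility.
\end{proof}

\begin{thm}
\label{th:ladder}
For every Kan presheaf $F$ on $X$ there is a natural weak equivalence
\[
\Phi F(X)\simeq\colim_\Lambda\ \holim_{S\in P_\Lambda}F(U_S),
\]
where $\Lambda$ ranges over the admissible sets of rules.
\end{thm}

\begin{proof}
Call a diagram of Kan complexes $H$ on $\bS$ \emph{local} if, for every rule
$(S,\cU)$, the map $H(S)\ra\holim_JH(S\cup J)$ is a weak equivalence. Here
$J$ ranges over nonempty finite sets of choices from $\cU$. These are the
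local objects for a Bousfield localization of $\bS$-diagrams, whose weak
equivalences we call $\bS$-equivalences. Using Bousfield--Kan homotopy
limits, put
\[
H_\Lambda(S)=\holim_{P_\Lambda(S)}H,\qquad H_\infty=\colim_\Lambda H_\Lambda.
\]
If $\Lambda$ contains a rule $(T,\cU)$ with $T\subseteq S$, then $(*)$ gives
\[
H_\Lambda(S)\simeq\holim_JH_\Lambda(S\cup J).\tag{$**$}
\]

First we show that $H\ra H_\Lambda$ is an objectwise weak equivalence when
$H$ is local. If this fails at $S$, then $S\notin P_\Lambda$, so $S$
violates a rule $(T,\cU)$. By $(**)$ it fails at $S\cup J$ for some nonempty
finite set $J$ of choices from $\cU$. Repeating the argument produces a thin
set containing the triggers of infinitely many rules, which is impossible.

Local objects are thus homotopy right Kan extensions from $P_\Lambda$. So a
map that is a weak equivalence on some $P_\Lambda$ is an $\bS$-equivalence.
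This applies to $H\ra H_\Lambda$ for any $H$, and so $H\ra H_\infty$ is an
$\bS$-equivalence.

Next we show that $H_\infty$ is local. By $(**)$ it suffices to see, for each
rule $(S,\cU)$, that
\[
\colim_\Lambda\holim_JH_\Lambda(S\cup J)\ra\holim_JH_\infty(S\cup J)
\]
is an isomorphism. A simplex of the target is a compatible family of maps
from finite complexes, one for each $J$. By induction on $|J|$, represent
them compatibly at stages $\Lambda_J$ that increase with $J$. Put
\[
\Lambda=\bigcup_J\{(T\cup S\cup J,\cV):(T,\cV)\in\Lambda_J\}.
\]
This is admissible, since a thin set contains only finitely many of the sets
$J$. Moreover $P_\Lambda(S\cup J)\subseteq P_{\Lambda_J}(S\cup J)$ for every
$J$. So the whole family is defined at the stage $\Lambda$. This proves
surjectivity, and the same construction proves injectivity.

Finally, define $(U^*F)(S)=F(U_S)$. The functor $U^*$ preserves homotopy
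colimits, and takes presheaves with descent to local diagrams. Let $R$ be a
covering sieve of an open set $W$. Then $U^*W$ is a homotopy colimit of
corepresentable functors $h_S$ with $U_S\subseteq W$, and $U^*R$ is the
homotopy colimit of its preimages in these. The preimage in $h_S$ agrees
with $h_S$ on $P_{\{(S,R)\}}$. Hence $U^*R\ra U^*W$ is an $\bS$-equivalence,
and $U^*$ takes all \Cech\ weak equivalences to $\bS$-equivalences. We obtain
objectwise weak equivalences
\[
(U^*F)_\infty\ra(U^*\Phi F)_\infty\leftarrow U^*\Phi F,
\]
and we evaluate them at $S=\emptyset$.
\end{proof}

Proposition~\ref{pr:ladder}, Lemma~\ref{le:atlas} and
Theorem~\ref{th:ladder} together prove Theorem~\ref{th:introladder}.

\section{Extension problems}
\label{se:ext}

Let $k=\mathbb{F}_2$. We work with chain complexes over $k$, and regard
non-negatively graded complexes as Kan complexes by the Dold--Kan
correspondence.

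\begin{defn}
An \dfn{extension problem} consists of:
\begin{enumerate}[(1)]
\item a poset $Y$ with greatest element $1$, and a Grothendieck topology on
it in which $Y^\circ=Y\setminus\{1\}$ covers $1$;
\item a downward-closed set $D\subseteq Y^\circ$ whose elements have only the
maximal covering sieve, and a presheaf $A$ of finite-dimensional
$k$-vector spaces on $D$;
\item for each $w$ in $Z=Y^\circ\setminus D$, an element
$s_w\in\lim_{d\in D,\,d\leq w}A(d)$, these being compatible under
restriction.
\end{enumerate}
It is \dfn{solvable} if there are $s\in\lim_DA$ and a covering sieve
$R\subseteq Y^\circ$ of $1$ such that $s$ restricts to $s_w$ for all
$w\in R\cap Z$.
\end{defn}

Note that a covering sieve of $w$ contains every $d\in D$ with $d\leq w$.

Define a presheaf of complexes $E$ on $Y$ as follows. The complex $E(1)$ has
one generator $e$, in degree $0$. For $w\in Z$, the complex $E(w)$ has
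generators $e$ and $b$, with $\partial b=e$. For $d\in D$, put
$E(d)=A(d)[1]$. Restriction to an element of $Z$ preserves $e$ and $b$.
Restriction from $w$ to $d\in D$ sends $e$ to $0$ and $b$ to $s_w(d)$.

\begin{lemma}
\label{le:torsor}
The class of $e$ in the hypercohomology group $H_0\mathbf{R}\Gamma(Y,E)$
vanishes if and only if the problem is solvable.
\end{lemma}

\begin{proof}
This group classifies the global objects of the stack associated to the
presheaf of groupoids $E_1\ra E_0$. The presheaf of isomorphisms from $0$ to
$e$ has values $\emptyset$ at $1$, $\{b\}$ at $w\in Z$, and $A(d)$ at
$d\in D$. It is separated, so its sheafification has a global section exactly
when there is a matching family on a covering sieve. Such a family is a
solution.
\end{proof}

We now place a new copy of $Y$ at each element of $D$, and repeat. Let $\cW$
be the set of \dfn{words} $x=(d_1,\dots,d_n,w)$ with $n\geq0$, $d_i\in D$ and
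$w\in Y\setminus D$. We call $n$ the length of $x$, and write $x_i$ for its
$i$th letter. Put $x'\leq x$ if $x'$ has length at least $n$ and
$x'_i\leq x_i$ for $i\leq n+1$. The greatest word is $o=(1)$. For
$\dd\in D^n$ define $\iota_\dd\colon Y\ra\cW$ by $w\mapsto(\dd,w)$ for
$w\notin D$ and $d\mapsto(\dd,d,1)$ for $d\in D$.

Give $\cW$ the topology generated by the sieves
$\{x'\leq(\dd,w):x'_{n+1}\in R\}$, where $R$ covers $w$ in $Y$. Any pullback
of such a sieve is maximal or of the same form. The map $\iota_\dd$ from $R$
to this sieve is cofinal, since it has the left adjoint $x'\mapsto x'_{n+1}$.
Therefore \emph{a presheaf $H$ on $\cW$ has descent if and only if every
$H\iota_\dd$ has descent}.

Write $A(\dd)=A(d_1)\tens\cdots\tens A(d_n)$, and define a presheaf on $\cW$ by
\[
F(\dd,w)=A(\dd)\tens E(w)[n].
\]
Restriction to longer words uses the maps
$E(w)\ra E(d)=A(d)\tens E(1)[1]$. The homology of $F$ is generated by the
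classes $a\tens e$ at the words $(\dd,1)$, and these die on the cover
$\iota_\dd(Y^\circ)$. So $F\ra *$ is always a local weak equivalence.

\begin{thm}
\label{th:encode}
The presheaf $F$ is \Cech-trivial if and only if the extension problem is
solvable.
\end{thm}

\begin{proof}
Suppose that $(s,R)$ is a solution. Let $F^{[n]}$ agree with $F$ on words of
length less than $n$, and take the value $A(x_1)\tens\cdots\tens A(x_n)[n]$ on
all other words $x$. Define $F^{[n]}\ra F^{[n+1]}$ to be the identity in
lengths less than $n$, the map $a\mapsto a\tens e$ in length $n$, and zero in
greater lengths. The colimit of this sequence is $F$.

Let $K\subseteq F^{[n]}$ be the part supported on the words of length at least
$n$ with $x_{n+1}\in R$. The homology of $F^{[n]}/K$ is locally zero. Both
complexes are bounded, so $K\ra F^{[n]}$ is a \Cech\ weak equivalence. The
composite $K\ra F^{[n+1]}$ has a natural null-homotopy, given by
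$a\mapsto a\tens b$ in length $n$ and by $a\mapsto a\tens s(x_{n+1})$ in
greater lengths. Hence each map $\Phi F^{[n]}(x)\ra\Phi F^{[n+1]}(x)$ is
null-homotopic, and $\colim_n\Phi F^{[n]}$ is objectwise contractible. This
colimit is \Cech\ weakly equivalent to $F$.

Now suppose that there is no solution. We will map $F$ nontrivially to a
presheaf with descent. We use unbounded complexes here, so that shifting
preserves descent. Let $N\ra LN$ be a functorial fibrant replacement in the
\Cech-local injective model structure on presheaves of unbounded complexes on
$Y$. After enlarging $\kappa$, we may assume that $L$ preserves
$\kappa$-filtered colimits \cite[Prop.~2.3]{D}. The map $N\ra LN$ is injective.
It is a quasi-isomorphism at each $d\in D$, because evaluation at $d$ inverts
the inclusions of covering sieves.

Let $p\colon\cW\ra Y$ be the first letter. For a presheaf of complexes $H$ on
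$\cW$, define $H'(d,x)=A(d)[1]\tens H(x)$, and let $H'$ vanish on words of
length $0$. Regard $A[1]$ as the subpresheaf of $E$ supported on $D$, and let
$\Psi H$ be the pushout of
\[
p^*L\bigl(E\tens H(o)\bigr)\longleftarrow p^*\bigl(A[1]\tens H(o)\bigr)
\longrightarrow H'.
\]
The right-hand map is an isomorphism on the image of $\iota_\emptyset$. The
left-hand map is an injective quasi-isomorphism on words of positive length.
Consequently
\[
(\Psi H)\iota_\emptyset=L\bigl(E\tens H(o)\bigr),\qquad
(\Psi H)\iota_{(d,\dd)}\simeq A(d)[1]\tens H\iota_\dd.
\]
Omitting $L$ from the pushout for $H=F$ gives back $F$. So there is a
coalgebra $F\ra\Psi F$. Since $\Psi$ preserves $\kappa$-filtered colimits,
Lemma~\ref{le:kelly} gives a map $F\ra G$ with $G\cong\Psi G$. The two formulas
above, and the finite dimension of each $A(d)$, show by induction on the
length of $\dd$ that every $G\iota_\dd$ has descent. Hence $G$ has descent, and
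so does the simplicial presheaf $\tau_{\geq0}G$.

Evaluating at $o$, we see that $G(o)=M_\kappa$, where $(M_\alpha)$ is the chain
of the coalgebra $k\ra Tk$ for the functor $TM=L(E\tens M)(1)$. By
Lemma~\ref{le:torsor}, the map $M_0\ra M_1$ is injective on homology. The
functor $T$ preserves quasi-isomorphisms, and a map injective on homology has
a retraction in the derived category of $k$. So $T$ preserves injectivity on
homology. It follows by induction that all transition maps are injective on
homology. Indeed, at a limit $\beta$ every class of $M_\beta$ comes from some
$M_{\alpha+1}$ with $\alpha<\beta$, and $M_{\alpha+1}\ra M_{\beta+1}$ is
$T(M_\alpha\ra M_\beta)$.

Thus $0$ and $e$ have distinct images in $\pi_0$ of $\tau_{\geq0}G(o)$. If $F$
were \Cech-trivial, the map $F\ra\tau_{\geq0}G$ would factor through the point
up to objectwise homotopy, and these images would agree.
\end{proof}

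\section{Applications}
\label{se:app}

We begin with the question of when \Cech\ descent implies hyperdescent.

\begin{cor}
The \Cech\ weak equivalences on $\cC$ are the same as the local weak
equivalences if and only if, for every object $X$, every local acyclic
fibration $P\ra X$ with $P$ Kan admits a map $Q_\Sigma\ra P$ over $X$ for
some well-founded cover $\Sigma$.
\end{cor}

\begin{proof}
Necessity is the case $n=0$ of Theorem~\ref{th:main}(b). For sufficiency, it
is enough to show that a local weak equivalence $F\ra G$ that is a \Cech\
fibration between \Cech-fibrant objects is an objectwise acyclic fibration.
Put $B=F^{\bd{n}}\times_{G^{\bd{n}}}G^{\del{n}}$. The map $F^{\del{n}}\ra B$ is
a local acyclic fibration \cite[Cor.~7.4]{DI}, and so is its pullback along
any vertex $X\ra B$ \cite[Prop.~7.2]{DI}. By hypothesis, this vertex lifts to
$\Phi(F^{\del{n}})(X)$. Both $F^{\del{n}}$ and $B$ have descent, so the vertex
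lifts to $F^{\del{n}}(X)$ up to homotopy. Since $F^{\del{n}}(X)\ra B(X)$ is a
Kan fibration, it lifts exactly.
\end{proof}

The remaining three results make up Theorem~\ref{th:introsharp}. In the first,
countable simplicial presheaves on a fixed countable site are coded by reals
in the usual way.

\begin{thm}
There is a countable site on which the countable \Cech-trivial presheaves
form a $\mathbf{\Sigma}^1_2$-complete set. Hardness is witnessed by
presheaves for which $F\ra *$ is a local weak equivalence.
\end{thm}

\begin{proof}
Let $S$ be a tree of pairs $(u,t)\in2^m\times\N^m$, with $m\geq0$. For
$r\in2^\N$, let $S(r)$ be the tree of those $t$ with
$(r|_{|t|},t)\in S$. Call $S$ \emph{good} if some $S(r)$ is well-founded. By
the tree representation of coanalytic sets \cite{Ke}, the good trees form a
$\mathbf{\Sigma}^1_2$-complete set. We attach an extension problem to $S$.

Let $D$ consist of a chain $p_0<p_1<\cdots$ together with the elements
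$t\in\N^{<\omega}$, where $t<p_{|t|}$. Let $Z$ consist of an element $w>p_0$
and elements $N_\tau$ for $\tau\in\N^{<\omega}$, where $N_\tau$ lies above $t$
and $N_t$ for every $t$ extending $\tau$. Adjoin a greatest element $1$.
Generate the topology by letting $1$ and each $N_\tau$ be covered by all
smaller elements. A sieve then covers $1$ exactly when it contains $D$ and
$w$, and every infinite sequence has an initial segment $\tau$ with $N_\tau$
in the sieve. The resulting site $\cW$ is countable and does not depend on $S$.

Let $A(p_m)$ be the space of functions $2^m\ra k$. Restriction from $p_{m+1}$
to $p_m$ sums over the two extensions of a sequence. Let $A(t)$ be the space
of functions on $S_t=\{u:(u,t)\in S\}$, with the evident restriction from
$p_{|t|}$. An element of $\lim_DA$ is then a function
$\mu\colon2^{<\omega}\ra k$ with $\mu(u)=\mu(u0)+\mu(u1)$. Let $s_w$ be given by
$1\in A(p_0)$, and let $s_{N_\tau}=0$. A solution is a function $\mu$ with
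$\mu(\emptyset)=1$ such that every infinite sequence has an initial segment
$\tau$ for which $\mu$ vanishes on $S_t$ for all $t$ extending $\tau$.

If $S(r)$ is well-founded, the characteristic function of the set of initial
segments of $r$ is a solution. Conversely, given a solution, additivity lets
us choose $r$ with $\mu(r|_m)=1$ for all $m$. When $\mu$ vanishes on $S_\tau$
we have $\tau\notin S(r)$, so $S(r)$ is well-founded. By
Theorem~\ref{th:encode}, the presheaf attached to $S$ is \Cech-trivial exactly
when $S$ is good. It depends continuously on $S$, which proves hardness.

For the upper bound, let $F$ be countable, and let $B\ra\Ex^\infty F$ be the
bar resolution, a countable projective-cofibrant replacement that depends on
$F$ in a Borel way. By Theorem~\ref{th:main}, $F$ is \Cech-trivial if and only
if $B\ra\Phi\Ex^\infty F$ extends over the cone on $B$. By
Proposition~\ref{pr:unfold}, an extension is given by a well-founded cover
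$\Sigma$ and a simplex of $(\Ex^\infty F)(\Sigma)$ for each of countably many
simplices, together with a common refinement witnessing each of countably
many identities. All of this is coded by one real. The topology is
inductively generated by countably many sieves, so being a well-founded cover
is a $\mathbf{\Pi}^1_1$ condition. The other conditions are Borel. Hence the
set is $\mathbf{\Sigma}^1_2$.
\end{proof}

For the next result we regard a site with a presheaf as a many-sorted
structure. It consists of the category, a set of generating covering families
with their membership relation, and the simplices of the presheaf with their
simplicial operators and restriction maps.

\begin{thm}
There are two such structures that are back-and-forth equivalent, and so
satisfy the same sentences of $L_{\infty\omega}$, in which the first presheaf
is \Cech-trivial and the second is not.
\end{thm}

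\begin{proof}
Let $I$ be an infinite set. A \emph{row} is a cofinite subset of some
$\{i\}\times\N$, and a \emph{column} is a cofinite subset of some
$I\times\{n\}$. Let $D$ be the set of singletons in $I\times\N$, let $Z$ be the
set of rows and columns, and let $1=I\times\N$; order these by inclusion. The
generating covers are $Y^\circ$ and, for elements $w'\subseteq w$ of $Z$, the
cover of $w$ by $w'$ and the remaining singletons. Take $A=k$, and let $s_w$ be
$0$ on rows and $1$ on columns.

A solution is a function $s\colon I\times\N\ra k$ that is almost everywhere $0$
on each $\{i\}\times\N$ and almost everywhere $1$ on each $I\times\{n\}$. For
$I=\N$ we may put $s(i,n)=1$ exactly when $i>n$. For uncountable $I$ there is no
solution: the second condition allows only countably many zeros, while the first
requires one for every $i$. By Theorem~\ref{th:encode}, the presheaf on $\cW$
is \Cech-trivial for $I=\N$ and not for $I=\omega_1$.

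Each word, generating family and simplex is specified by finitely many elements
of $I$, along with data not involving $I$. The relations among them depend only
on equalities between these elements. So the finite partial bijections between
$\N$ and $\omega_1$ induce a back-and-forth system.
\end{proof}

The same proof shows that the second presheaf becomes \Cech-trivial in any
forcing extension in which $I$ is countable. Thus being a \Cech\ weak
equivalence is not an absolute property.

Our last result shows that all heights are needed.

\begin{prop}
For every ordinal $\alpha$ there are a site, countable if $\alpha$ is, and a
\Cech-trivial Kan presheaf $F$ for which $F_\alpha$ is not objectwise
contractible.
\end{prop}

\begin{proof}
Take a well-founded tree whose root has rank $\alpha$, countable if $\alpha$ is.
Let $|t|$ be the depth of a node $t$. Form a poset with an element $x_t$ for each
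node, and with elements $u_t$ and $v_t$ satisfying $x_t<u_t,v_t<x_{t'}$ whenever
$t$ is a child of $t'$. The covering sieves are the maximal ones and, on each
$x_t$, the sieve of all smaller elements. If a pointed Kan presheaf $H$ is
contractible at every $u_t$ and $v_t$, then so is $H^+$, and there is a natural
weak equivalence
\[
H^+(x_{t'})\simeq\prod_{t\text{ a child of }t'}\Omega H(x_t).
\]

Let $F(x_t)$ be the complex with one generator $e_t$, in degree $|t|$. Let
$F(u_t)$ and $F(v_t)$ have generators $e_{t'}$ and $b$, with $\partial b=e_{t'}$.
Restriction to $x_t$ sends $b$ to $0$ from $u_t$, and to $e_t$ from $v_t$. Then
$\eta$ carries $e_{t'}$ to the family $(e_t)$. So $e_{t'}$ survives in
$F_{\beta+1}$ exactly when some $e_t$ survives in $F_\beta$. By induction, $e_t$
survives in $F_\beta$ if and only if $t$ has rank at least $\beta$. In particular,
$F_\alpha$ is not contractible at the root.

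On the other hand, $\Phi F$ has descent and is contractible at every $u_t$ and
$v_t$. The displayed formula and induction on the rank show that it is
contractible at every $x_t$.
\end{proof}

\begin{thebibliography}{DHI}

\bibitem[AS]{AS} M.~Anel and C.~Leena Subramaniam, \emph{Small object
arguments, plus-construction, and left-exact localizations}, arXiv:2004.00731.

\bibitem[DS]{DS} G.~Debs and J.~Saint Raymond, \emph{The descriptive
complexity of the set of all closed zero-dimensional subsets of a Polish
space}, Topology Appl.

\bibitem[D]{D} D.~Dugger, \emph{Combinatorial model categories have
presentations}, Adv. Math. \textbf{164} (2001), 177--201.

\bibitem[DHI]{DHI} D.~Dugger, S.~Hollander and D.~C.~Isaksen,
\emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos.
Soc. \textbf{136} (2004), 9--51; arXiv:math/0205027.

\bibitem[DI]{DI} D.~Dugger and D.~C.~Isaksen, \emph{Weak equivalences of
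simplicial presheaves}, Contemp. Math. \textbf{346} (2004), 97--113.

\bibitem[J]{J} J.~F.~Jardine, \emph{Simplicial presheaves}, J. Pure Appl.
Algebra \textbf{47} (1987), 35--87.

\bibitem[Ke]{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Math. \textbf{156}, Springer, 1995.

\bibitem[K]{K} G.~M.~Kelly, \emph{A unified treatment of transfinite
constructions for free algebras, free monoids, colimits, associated sheaves,
and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980), 1--83.

\bibitem[L]{L} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies
\textbf{170}, Princeton University Press, 2009.

\bibitem[M]{M} A.~W.~Macpherson, \emph{An alternative to hypercovers},
arXiv:2008.11912.

\bibitem[P]{P} G.~D.~Plotkin, \emph{A powerdomain construction}, SIAM J.
Comput. \textbf{5} (1976), 452--487.

\end{thebibliography}

\end{document}
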